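\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Oscillating Dirichlet data in polygonal domains]{Homogenization of the Dirichlet problem in polygonal domains by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homogenization, Dirichlet problem, polygonal domain, boundary layer, maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aleksanyan, Shahgholian and Sj\"olin on the pointwise rate of homogenization of oscillating Dirichlet data in convex polygonal domains with Diophantine normals. The solution is compared with explicit functions, and the only estimate taken from elliptic theory is the weak maximum principle. We obtain the bound $C(\e/d(x))^{\theta}$ for every $\theta<1$, in all dimensions and for all angles, which contains the original estimate. The $L^p$ upper and lower bounds are proved as well.
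\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec-intro}

Dirichlet data that oscillate on a small scale arise in periodic homogenization when a two-scale expansion is corrected near the boundary; see \cite{AA,MV}. How fast such data average out depends on the shape of the domain. For smooth uniformly convex domains, algebraic rates were obtained by G\'erard-Varet and Masmoudi \cite{GM1} for oscillating operators, and by Aleksanyan, Shahgholian and Sj\"olin \cite{ASS1,ASS2} for a fixed operator. Later progress on curved boundaries can be found in \cite{AKMP,Zh}. Boundary layers in convex polygons with Diophantine normals were studied in \cite{GM2,Pr}.

For a fixed scalar operator in a convex polygonal domain of any dimension, pointwise and $L^p$ rates were established in \cite{ASS3}. That proof, the only one of the pointwise estimate that we know of, rests on H\"older continuity of the Poisson kernel up to the edges. This continuity is derived from bounds for the Green's function, Schauder estimates, two blow-up arguments, and a theorem on positive harmonic functions in cones. Each face is then cut into small cells, and the cell size is optimized. Here we replace all of these steps by one comparison with explicit functions.

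Let $D\subset\R^d$, $d\geq2$, be a nonempty bounded set of the form
$$
D=\{x\in\R^d:\ \ell_j(x)>0,\ 1\leq j\leq N\},\qquad \ell_j(x)=\nu_j\cdot x-b_j,\quad |\nu_j|=1,
$$
with none of the inequalities redundant. Its boundary $\Gamma$ is the union of the faces $\Pi_j=\overline D\cap\{\ell_j=0\}$, and the distance from $x\in D$ to $\Gamma$ is $d(x)=\min_j\ell_j(x)$. Put $\cL u=-\mathrm{div}(A(x)\nabla u)$, and let $u_\e\in C^2(D)\cap C(\overline D)$ solve
\begin{equation}\label{problem}
\cL u_\e=0\ \text{ in } D,\qquad u_\e(x)=g(x/\e)\ \text{ on }\Gamma .
\end{equation}
The homogenized problem has the constant data $\overline g=\int_{\T^d}g$, so its solution is $u_0\equiv\overline g$.

\subsection{Standing Assumptions}\label{ass}
The following hypotheses are in force throughout.
\begin{itemize}
\item[(i)] (Periodicity) $g:\R^d\to\mathbb C$ is continuous and $\Z^d$-periodic.
\item[(ii)] (Ellipticity) $A$ is a real matrix, not necessarily symmetric, and $A(x)\xi\cdot\xi\geq\kappa|\xi|^2$ for some $\kappa>0$ and all $x\in\overline D$, $\xi\in\R^d$.
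\item[(iii)] (Diophantine normals) For some $c_0>0$ and $\tau\geq1$ we have $|m\cdot\nu_j|\geq c_0|m|^{-\tau}$ for all $j$ and all $m\in\Z^d\setminus\{0\}$.
\item[(iv)] (Smoothness) $A\in C^2(\overline D)$, and the Fourier coefficients of $g$ satisfy $\sum_m|m|^{\tau}|\widehat g(m)|<\infty$.
\end{itemize}
These are the hypotheses of \cite{ASS3}, with the required smoothness made explicit. The series in (iv) converges if $g\in C^s$ for an integer $s>\tau+d/2$.

\begin{theorem}[\textbf{Pointwise convergence}]\label{Thm-Pointwise}
For every $0<\theta<1$ there is $C=C(\theta,D,\cL,g)$ such that
$$
|u_\e(x)-u_0(x)|\leq C\left(\frac{\e}{d(x)}\right)^{\theta}\qquad\text{for all } x\in D,\ \e>0 .
$$
\end{theorem}

\noindent Integrating this bound gives the rates in $L^p$.

\begin{theorem}[\textbf{$L^p$ convergence}]\label{Thm-Lp}
For $1<p<\infty$ and $0<\theta<1$ we have, with constants independent of $\e>0$,
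$$
\|u_\e-u_0\|_{L^p(D)}\leq C_p\,\e^{1/p},\qquad \|u_\e-u_0\|_{L^1(D)}\leq C_\theta\,\e^{\theta}.
$$
\end{theorem}

\noindent The exponent $1/p$ cannot be increased.

\begin{theorem}[\textbf{Optimality}]\label{Thm-Optimality}
For $1\leq p<\infty$ there are $c,\e_0>0$, depending on $p,D,\cL,g$, such that
$$
\|u_\e-u_0\|_{L^p(D)}\geq c\,\e^{1/p}\|g-\overline g\|_{L^\infty(\T^d)}\qquad\text{for } 0<\e<\e_0 .
$$
\end{theorem}

\begin{remark}
The main theorem of \cite{ASS3}, Theorem 1.1 there, asserts that
\begin{equation}\label{original}
|u_\e(x)-u_0(x)|\leq C\left(\frac{\e^\beta}{d(x)^{\beta+\delta}}\right)^{\frac{d-1}{d-1+\beta}}
\end{equation}
for small $\delta>0$, where $\beta\in(0,1]$ is restricted by the largest angle between adjacent faces. Take $\theta=\beta(d-1)/(d-1+\beta)<1$ in Theorem \ref{Thm-Pointwise}. Since $d(x)$ is bounded, \eqref{original} follows for all $\beta\in(0,1]$ and $\delta\geq0$, whatever the angles are. Likewise, Theorem \ref{Thm-Lp} contains the rate $\e^{\min\{\gamma,1/p\}-\delta}$ of \cite[Theorem 1.2]{ASS3}, in which $\gamma\leq(d-1)/d$.

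Theorem \ref{Thm-Optimality} is \cite[Theorem 1.3]{ASS3}, with the smallness of $\e$ and the dependence on $g$ spelled out. Both are needed: the left side is bounded in $\e$, and replacing $g(y)$ by $g(ny)$, $n\in\mathbb N$, turns $u_\e$ into $u_{\e/n}$.
\end{remark}

The idea is easiest to see for the Laplacian. An exponential with frequency $\lambda$ along a face extends inward as a harmonic function of modulus $e^{-\lambda\ell_j}$. Add these extensions over all faces. On a given face, the sum differs from the data by terms bounded by $C/(1+t^2)$, where $t=\lambda\ell_j$ and $j$ runs over the other faces. Now $1/(1+t^2)$ is the boundary value of the positive harmonic function $\re\,(1-iz)^{-1}$ in the upper half-plane, so this function is a barrier for the error. Thus the layers and the barriers are $e^{iz}$ and $\re\,(1-iz)^{-1}$ in suitable complex coordinates $z$. For variable coefficients we let these coordinates vary with $A(x)$.

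Several ingredients are borrowed. Attaching one layer to each face is the approach of \cite{MV,AA,GM2}. The Fourier expansion of $g$ and the way (iii) is used follow \cite{ASS3}. Building half-space solutions from a complex root of the symbol is classical \cite{ADN}, and so is the use of a power of the distance to absorb a singular right-hand side \cite[Chapters 4 and 6]{GT}. Singular solutions serve as barriers for small exceptional parts of the boundary in Feldman's work \cite{Feld}. The proof of Theorem \ref{Thm-Optimality} follows the plan of \cite[Section 3]{ASS2}, with a barrier in place of the Poisson kernel.

\subsection{Preliminaries}
Fix $\theta\in(0,1)$. In the rest of this section, $c$ and $C$ denote positive constants that depend only on $\theta$, $D$ and $\cL$. The dot product is extended bilinearly to $\mathbb C^d$. We use the chain rule
\begin{equation}\label{chain}
\cL F(z)=F'(z)\,\cL z-F''(z)\,A\nabla z\cdot\nabla z ,
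\end{equation}
both for real $z$ and for complex $z$ with $F$ holomorphic. We also use the weak maximum principle, whose proof is recalled in Section \ref{sec-app}: if $U\subset D$ is open, $w\in C^2(U)\cap C(\overline U)$ is real and $M\geq0$ is a constant, then
\begin{equation}\label{max}
\cL w\leq M\ \text{ in } U,\quad w\leq0\ \text{ on }\partial U\quad\Longrightarrow\quad w\leq CM\ \text{ in } U .
\end{equation}
Applied to $\re(\omega u)-\sup_\Gamma|u|$ with $|\omega|=1$, it gives $\sup_D|u|\leq\sup_\Gamma|u|$ for complex solutions of $\cL u=0$.

Let $T_j\xi=\xi-(\xi\cdot\nu_j)\nu_j$ be the component of $\xi\in\R^d$ tangent to $\Pi_j$. Assumption (iii) enters only through the bound
\begin{equation}\label{tangent}
|T_jm|\geq c_0|m|^{-\tau},\qquad m\in\Z^d\setminus\{0\}.
\end{equation}
To prove it, pick $r\neq s$ with $m_r\neq0$, and put $m'=m_re_s-m_se_r$, where $e_1,\dots,e_d$ is the standard basis. Lagrange's identity writes $|T_jm|^2=|m|^2|\nu_j|^2-(m\cdot\nu_j)^2$ as a sum of squares, one of which is $(m'\cdot\nu_j)^2$. Since $0<|m'|\leq|m|$, (iii) gives \eqref{tangent}.

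\subsection{The boundary layers}
The following lemma produces both the layers and the barriers.

\begin{lem}\label{Lem-layer}
Let $1\leq j\leq N$, and let $t$ be a real affine function with $\lambda:=|T_j\nabla t|>0$. There is a complex function $z\in C^2(\overline D)$ with
$$
z=t\ \text{ on }\Pi_j,\qquad \im z\geq c\lambda\ell_j\ \text{ in }\overline D,
$$
such that both $v=e^{iz}$ and $v=(1-iz)^{-1}$ satisfy, for $x\in D$,
\begin{equation}\label{good}
|v(x)|\leq C\lambda^{-\theta}d(x)^{-\theta},\qquad |\cL v(x)|\leq C\lambda^{-\theta}d(x)^{-1-\theta}.
\end{equation}
\end{lem}

\begin{proof}
Write $\ell=\ell_j$, $\nu=\nu_j$ and $\xi=\lambda^{-1}T_j\nabla t$, a unit vector orthogonal to $\nu$. The real quadratic polynomial
$$
A(x)(\xi+\mu\nu)\cdot(\xi+\mu\nu)=a_2(x)\mu^2+2a_1(x)\mu+a_0(x)
$$
is at least $\kappa(1+\mu^2)$ for real $\mu$. Hence $a_2\geq\kappa$ and $a_0a_2-a_1^2\geq\kappa^2$, and its root
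$$
\mu(x)=\frac{-a_1+i\sqrt{a_0a_2-a_1^2}}{a_2}
$$
satisfies $\im\mu\geq c$ and $\|\mu\|_{C^2(\overline D)}\leq C$, uniformly in $\xi$. Define
$$
z=t-(\nabla t\cdot\nu)\,\ell+\lambda\mu\,\ell .
$$
Then $z=t$ on $\Pi_j$, $\im z\geq c\lambda\ell$, and $\nabla z=\lambda(\xi+\mu\nu+\ell\,\nabla\mu)$. As $\mu$ is a root and $\ell$ is bounded,
$$
|\cL z|\leq C\lambda,\qquad |A\nabla z\cdot\nabla z|\leq C\lambda^2\ell .
$$
Let $F(\zeta)$ be $e^{i\zeta}$ or $(1-i\zeta)^{-1}$. In the upper half-plane we have $|F(\zeta)|\leq(1+\im\zeta)^{-1}\leq(\im\zeta)^{-\theta}$. Cauchy's inequality on the disc of radius $\frac12\im z$ about $z$ therefore gives $|F^{(n)}(z)|\leq C(\lambda\ell)^{-n-\theta}$ for $n=0,1,2$. By \eqref{chain},
$$
|\cL F(z)|\leq C\lambda(\lambda\ell)^{-1-\theta}+C\lambda^2\ell\,(\lambda\ell)^{-2-\theta}\leq C\lambda^{-\theta}\ell^{-1-\theta}.
$$
Since $\ell(x)\geq d(x)$, both bounds in \eqref{good} follow.
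\end{proof}

We can now treat a single exponential.

\begin{lem}\label{Lem-wave}
Let $k\in\R^d$ and $\lambda>0$ satisfy $|T_jk|\geq\lambda$ for all $j$. If $\cL u=0$ in $D$ and $u=e^{ik\cdot x}$ on $\Gamma$, then $|u(x)|\leq C(\lambda d(x))^{-\theta}$ in $D$.
\end{lem}

\begin{proof}
\emph{The faces.} Lemma \ref{Lem-layer} on $\Pi_j$, with $t=k\cdot x$, gives a function $E_j=e^{iz}$ that satisfies \eqref{good} and
$$
E_j=e^{ik\cdot x}\ \text{ on }\Pi_j,\qquad |E_j|\leq e^{-c\lambda\ell_j}\leq\frac{C_1}{1+\lambda^2\ell_j^2}\ \text{ in }\overline D .
$$

\emph{The edges.} For $n\neq j$ there is a function $B_{nj}$ that satisfies \eqref{good} and
$$
B_{nj}=\frac{1}{1+\lambda^2\ell_j^2}\ \text{ on }\Pi_n,\qquad B_{nj}\geq0\ \text{ in }\overline D .
$$
Indeed, if $T_n\nu_j\neq0$, apply Lemma \ref{Lem-layer} on $\Pi_n$ with $t=\lambda\ell_j$, for which $|T_n\nabla t|\geq c\lambda$, and take
$$
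B_{nj}=\re\frac1{1-iz}=\frac{1+\im z}{|1-iz|^2}.
$$
If $T_n\nu_j=0$, the two faces are parallel and $\ell_j$ equals a constant $h>0$ on $\Pi_n$. Then the constant $B_{nj}=(1+\lambda^2h^2)^{-1}\leq(\lambda h)^{-\theta}$ will do.

Put $E=\sum_jE_j$ and $B=C_1\sum_n\sum_{j\neq n}B_{nj}$. Both satisfy \eqref{good}. On each face $\Pi_n$ we have $u-E=-\sum_{j\neq n}E_j$, and so
\begin{equation}\label{bdry}
|u-E|\leq B\quad\text{on }\Gamma .
\end{equation}

\emph{The comparison.} By \eqref{chain} and ellipticity,
$$
\cL\big(\ell_j^{1-\theta}\big)\geq\theta(1-\theta)\kappa\,\ell_j^{-1-\theta}-C\ell_j^{-\theta}\geq c\,\ell_j^{-1-\theta}-C .
$$
Hence $\Psi=\sum_j\ell_j^{1-\theta}$ satisfies $0\leq\Psi\leq C$ and $\cL\Psi\geq c\,d(x)^{-1-\theta}-C$. For $|\omega|=1$ and $K>0$ set
$$
w=\re\big[\omega(u-E)\big]-B-K\lambda^{-\theta}\Psi .
$$
Then $w\leq0$ on $\Gamma$ by \eqref{bdry}, while \eqref{good} gives
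$$
\cL w\leq\lambda^{-\theta}\big[(C-cK)\,d(x)^{-1-\theta}+CK\big].
$$
Fix $K=C/c$. Then \eqref{max} yields $w\leq C\lambda^{-\theta}$ in $D$. Since $\omega$ is arbitrary and $d(x)$ is bounded,
\[
|u|\leq|E|+B+C\lambda^{-\theta}\leq C(\lambda d(x))^{-\theta}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

From now on, constants may also depend on $g$ and $p$.

\begin{proof}[\textbf{Proof of Theorem \ref{Thm-Pointwise}}]
For $m\in\Z^d\setminus\{0\}$ let $u_{\e,m}$ be the solution with boundary data $e^{2\pi im\cdot x/\e}$. The Fourier series of $g$ converges uniformly, so by the maximum principle $u_\e-u_0=\sum_{m\neq0}\widehat g(m)u_{\e,m}$. By \eqref{tangent}, Lemma \ref{Lem-wave} applies to $u_{\e,m}$ with $k=2\pi m/\e$ and $\lambda=c_0|m|^{-\tau}/\e$. Therefore
$$
|u_\e(x)-u_0(x)|\leq C\left(\frac{\e}{d(x)}\right)^{\theta}\sum_{m\neq0}|m|^{\tau\theta}|\widehat g(m)| ,
$$
and the series converges by (iv).
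\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm-Lp}}]
We combine Theorem \ref{Thm-Pointwise} with the bound $|u_\e-u_0|\leq2\|g\|_\infty$, and slice $D$ parallel to each face:
\begin{align*}
\int_D|u_\e-u_0|^p\,dx&\leq C\sum_j\int_D\min\{1,(\e/\ell_j)^{\theta p}\}\,dx\\
&\leq C\int_0^{\operatorname{diam}D}\min\{1,(\e/s)^{\theta p}\}\,ds .
\end{align*}
For $p=1$ this is at most $C\e^\theta$. For $p>1$ choose $\theta\in(1/p,1)$, and it is at most $C\e$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm-Optimality}}]
We may assume that $\overline g=0$ and $g\not\equiv0$. Fix a closed $(d-1)$-dimensional cube $Q$ in the relative interior of $\Pi_1$. For small $\e$ and all $y\in Q$, the set $U=\{x\in D:|x-y|<\e\}$ is a half-ball. In $U$ we have $\cL|x-y|^2\geq-C$ and, by \eqref{chain}, $\cL[\ell_1(2\e-\ell_1)]\geq2\kappa-C\e\geq\kappa$. So for a fixed large $K$ the function
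$$
\varphi(x)=\e^{-2}\big[\,|x-y|^2+K\ell_1(x)(2\e-\ell_1(x))\big]
$$
satisfies $\cL\varphi\geq0$ in $U$. By \eqref{chain}, also $\cL\sqrt\varphi\geq0$.

The inequality $|u_\e-g(y/\e)|\leq C\sqrt\varphi$ holds on the flat part of $\partial U$, because $g$ is Lipschitz by (iv). It holds on the spherical part because $\varphi\geq1$ there. By the maximum principle it holds in $U$, and in particular
\begin{equation}\label{near}
|u_\e(y+s\nu_1)-g(y/\e)|\leq C\sqrt{s/\e},\qquad y\in Q,\quad 0<s<\e .
\end{equation}

For every $f\in C(\T^d)$, the mean of $f(y/\e)$ over $Q$ tends to $\int_{\T^d}f$ as $\e\to0$. For exponentials this follows from \eqref{tangent} and the Riemann--Lebesgue lemma, and for general $f$ by uniform approximation. Taking $f=|g|^p$, we get $\|g(\cdot/\e)\|_{L^p(Q)}\geq2c>0$ for small $\e$. By \eqref{near}, there is $c'\in(0,1)$ such that $\|u_\e(\cdot+s\nu_1)\|_{L^p(Q)}\geq c$ for $0<s<c'\e$. Integration in $s$ gives $\int_D|u_\e|^p\geq c'c^p\e$, as required.
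\end{proof}

\section{Appendix: PDE tools}\label{sec-app}

Two textbook facts were used. The first is that the Dirichlet problem for $\cL$ in $D$ with continuous data has a unique solution in $C^2(D)\cap C(\overline D)$. By \cite[Theorem 6.13]{GT}, this holds for strictly elliptic operators with bounded H\"older coefficients and no zeroth-order term, in bounded domains with an exterior sphere at every boundary point. Convex domains have this property.

The second is \eqref{max}; see \cite[Theorems 3.1 and 3.7]{GT}. We recall the argument. By ellipticity, there are $a,b>0$ such that $\psi=ae^{bx_1}$ satisfies $\cL\psi\leq-1$ in $D$. If $M'>M$, then $\cL(w+M'\psi)<0$ in $U$, so $w+M'\psi$ has no interior maximum. Thus $w\leq M'\max_{\overline D}\psi$, and we let $M'\to M$.

\section{Further Horizon}

\subsection{Other operators}
The divergence structure of $\cL$ played no role. The chain rule \eqref{chain}, the bound $|\cL z|\leq C\lambda$ and the facts of Section \ref{sec-app} hold equally for $\cL u=-\operatorname{tr}(A\nabla^2u)+V\cdot\nabla u$, where $V$ is a real H\"older continuous vector field on $\overline D$. The three theorems hold for these operators with the same proofs.

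\subsection{Limits of the method}
The argument does not reach $\theta=1$, where the barrier $\Psi$ degenerates. It uses convexity through the inequalities $\ell_j\geq0$ in $\overline D$, which keep every $z$ in the closed upper half-plane. Since it relies on the maximum principle, it is confined to scalar equations, as are the results of \cite{ASS3}.

\end{document}
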